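\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Kc}{\mathcal K}
\newcommand{\cX}{\mathscr X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\mm}{\mathsf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Eis}{\operatorname{Eis}}
\newcommand{\Speh}{\operatorname{Speh}}
\newcommand{\Ad}{\operatorname{Ad}}
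\newcommand{\osc}{\operatorname{osc}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\op}{\mathrm{op}}

\title{Optimal Rates of Joint Equidistribution for Subspaces of Bounded
Height in Rigid Adelic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be an $n$-dimensional rigid adelic space over a number field of
degree $\kappa$. By a theorem of Di, the rescaled height of a
$d$-dimensional subspace of $E$, its archimedean position, its shape and
the shape of its quotient equidistribute jointly, with a power saving.
We find the best possible saving against Lipschitz functions for almost
every $E$: it is $\kappa n$ divided by the dimension of the parameter
space. For every $E$ we obtain the saving $n/(n^2-1-d(n-d))$. This is
more than half of the previous value, and it is optimal if the two
lattices are not taken modulo rotations. We also count in regions with
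H\"older-type boundary and determine how fast such regions may grow in
the cusp.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the speed at which rational subspaces of growing
height become equidistributed.

\subsection{Motivation and related work}

Take first the field $\Q$. Let $1\le d<n$ and $e=n-d$. A $d$-dimensional
subspace $W\subset\Q^n$ determines two Euclidean lattices, $W\cap\Z^n$
and $\Z^n/(W\cap\Z^n)$. The covolume of the first is the height $H(W)$.
Schmidt showed that the number of $W$ with $H(W)\le B$ is asymptotic to a
multiple of $B^n$ \cite{Sch68}, and that the shapes of the lattices
$W\cap\Z^n$ equidistribute \cite{Sch98}. Thunder \cite{Thu92} carried the
count over to number fields.

Horesh and Karasik \cite{HK23} proved joint equidistribution of the
position of $W$ and of both lattices. They save any power of $B$ below
$1/(2n(n+1))$ for bounded sets of shapes, and below $1/(4n(n^2-1))$ in
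general. Di \cite{Di26} obtained a power saving for every rigid adelic
space over a number field, and for regions in which the height bound
depends on the other parameters. Both proofs use a uniform spectral gap,
and over $\Q$ both savings are $O(n^{-2})$.

There is a simple limit to any such result. A set of $N$ points in a
space of dimension $D$ cannot integrate all $1$-Lipschitz functions with
error $o(N^{-1/D})$. Over $\Q$ this limits the saving to
$2n/((n-1)(n+2))$. To reach the limit one has to control boxes which
contain about one point each.

Estimates of that strength usually come from second moments, as in
Schmidt's metrical theorem \cite{Sch60} and the work of Kelmer and Yu
\cite{KY26} in real rank one. For $1<d<n-1$, the function which counts
subspaces of bounded height in a random lattice need not be square
integrable; see Pfitscher and Yu \cite{PY26}, who use fractional moments
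instead. We keep the second moment, restrict the shapes, and study the
residual spectrum in detail. For this we extend the local $L^2$ bound of
Jana and Kamber \cite{JK22} for Eisenstein series on $\GL_n$, in level
one, from spherical vectors to an operator norm bound over all
archimedean types.

\paragraph{Our work.}
Theorem~\ref{thm:regions} multiplies the exponent in
\cite[Theorem~1.1(ii)]{Di26} by more than $2(n-1)$ and allows the optimal
range of growth in the cusp. Theorem~\ref{thm:lip} attains the above
limit for almost every ambient space. Theorem~\ref{thm:framed} attains
the corresponding limit for every ambient space when the lattices are
not taken modulo rotations. Theorem~\ref{thm:optimal} contains the lower
bounds. All results are unconditional.

\subsection{Main theorems}

We keep the notation and normalizations of \cite[\S\S1.2 and 2]{Di26}.
Let $K$ be a number field of signature $(r_1,r_2)$ and degree $\kappa$,
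with adele ring $\A$. Up to isometry, an $n$-dimensional rigid adelic
space is the space $E_g$ of row vectors $x\in K^n$ with the norms
$\|xg_v\|_v$, where $g\in\GL_n(\A)$ and $\|\cdot\|_v$ is the standard
norm. Its height is $H(E_g)=|\det g|_\A^{1/\kappa}$. Subspaces and
quotients inherit such a structure. The minimum $\lambda_i(F)$ is the
least $T$ such that $F$ contains $i$ independent lines of height at most
$T$. Rescaling the archimedean norms gives a space $\widehat F$ of height
one. Its isometry class is the shape of $F$. The $m$-dimensional shapes
form a space $\cX_{K,m}$ with an invariant probability measure
$\mu_{K,m}$.

Fix $E$ of dimension $n$. To a $d$-dimensional subspace $W$ attach
\[
 x_E(W)=\bigl((W\otimes_KK_v)_{v\mid\infty},
 [\widehat W],[\widehat{E/W}]\bigr).
\]
This lies in the space $\mathcal X_E$ of triples $(w,L_1,L_2)$ with
$\det L_1\otimes\det L_2\simeq\det\widehat E$. The probability measure
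$\mu_E$ on $\mathcal X_E$ is the product of the invariant measures,
conditioned on this relation. The metric $d_E$ comes from a Riemannian
metric on the Grassmannian and invariant metrics on the shapes. On
$\cZ_E=(0,\infty)\times\mathcal X_E$ put
$d\lambda_E=\kappa nr^{\kappa n-1}dr\,d\mu_E$. The bounded Lipschitz norm
$\|\cdot\|_\BL$ refers to $|r-r'|+d_E$. The layer $\partial_h\Omega$
consists of the points within $h$ of both $\Omega$ and its complement in
the logarithmic metric $|\log(r/r')|+d_E$. Let
$\tau_E=\max\{2,\lambda_d(L_1),\lambda_e(L_2)\}$ and
\[
 \mathcal E_B(\Omega,\varphi)
 =\sum_W(\mathbf1_\Omega\varphi)\bigl(H(W)/B,x_E(W)\bigr)
 -\frac{\mathfrak a}{H(E)^{\kappa d}}B^{\kappa n}
   \int_\Omega\varphi\,d\lambda_E,
\]
where $\mathfrak a=\mathfrak a_{K,n,d}>0$ is Thunder's constant, given
in \cite[\S2.3]{Di26}.

Our exponents depend on the two dimensions
\[
 D^\flat=\dim\cZ_E=\frac{\kappa(n^2-1)+r_1(n-1)}2,
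 \qquad D^\sharp=\kappa(n^2-1-de),
\]
which satisfy $D^\flat\le D^\sharp<2D^\flat$. Let $\ell=\max\{d,e\}$. Let
$b=\kappa\min\{d,e\}$ if $d,e\ge2$, and $b=\kappa(n-1)$ otherwise. For
$0<\alpha\le1$ and $0\le\gamma<b/(\kappa n)$ put
$b_\gamma=b-\gamma\kappa n$ and
\begin{equation}\label{eq:delta}
 \delta_{\alpha,\gamma}(D)=
 \frac{\kappa n\,b_\gamma}
 {D\max\{b_\gamma/\alpha,\gamma\}+\ell b+2\kappa de}.
\end{equation}
We shall construct a $\mu_{K,n}$-null set $\mathcal N\subset\cX_{K,n}$,
empty if $n=2$, such that the next two theorems hold in both of the cases
\begin{equation}\label{eq:cases}
 D=D^\sharp\text{ and $E$ is arbitrary};\qquad\quad
 D=D^\flat\text{ and }[\widehat E]\notin\mathcal N.
\end{equation}

\begin{theorem}\label{thm:regions}
Let $D,E$ be as in \eqref{eq:cases}, let $M_0>0$ and
$0\le\gamma<b/(\kappa n)$. Let $\Omega$ be a Borel subset of
$\{(r,x):r\le M_0\tau_E(x)^\gamma\}$, let $\varphi:\cZ_E\to\C$ be bounded
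Lipschitz, and let $B\ge2$.
\begin{enumerate}
\item For $0<\delta<\frac23\delta_{1,\gamma}(D)$,
\[
 |\mathcal E_B(\Omega,\varphi)|\ll_{E,M_0,\gamma,\delta}
 \|\varphi\|_\BL B^{\kappa n}
 \bigl(\lambda_E(\partial_{B^{-\delta}}\Omega)+B^{-\delta}\bigr).
\]
\item If $\lambda_E(\partial_h\Omega)\le C_\partial h^\alpha$ for
$0<h<h_\partial$, then for $0<\delta<\delta_{\alpha,\gamma}(D)$,
\[
 |\mathcal E_B(\Omega,\varphi)|
 \ll_{E,M_0,C_\partial,h_\partial,\alpha,\gamma,\delta}
 \|\varphi\|_\BL B^{\kappa n-\delta}.
\]
\end{enumerate}
\end{theorem}

In \cite[Theorem~1.1]{Di26}, the number $b$ is replaced by some
$b'\le b$, with $b'<b$ whenever $e\ge3$. For $n\ge3$ the exponent there is
\[
 \frac{\kappa n\,b'_\gamma}
 {2q_n\bigl(b'_\gamma+\rho(\ell-1)
 +\rho\max\{b'_\gamma/\alpha,\gamma\}\bigr)},
 \qquad\rho=\kappa(n^2-1),\quad q_n\ge n-1.
\]
Both $D^\sharp$ and $\ell b+2\kappa de$ are at most $\rho$, so
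\eqref{eq:delta} is more than $2(n-1)$ times larger. The counts under the
conditions $H(W)Q(x_E(W))\le B$ and $H(W)\le B$ in
\cite[Theorems~1.2 and~1.3(ii)]{Di26} are deduced there from the case
$\alpha=1$. They therefore also hold for all
$\delta<\delta_{1,\gamma}(D)$.

\begin{theorem}\label{thm:lip}
Let $D,E$ be as in \eqref{eq:cases}. If $\Psi:\cZ_E\to\C$ is bounded
Lipschitz and vanishes for $r>M_0$, then for all $B\ge2$ and $\eps>0$,
\[
 |\mathcal E_B(\cZ_E,\Psi)|\ll_{E,M_0,\eps}
 \|\Psi\|_\BL B^{\kappa n-\kappa n/D+\eps}.
\]
\end{theorem}

For planes in a four-dimensional space over $\Q$, the saving in
\cite{Di26} is $1/47$. Theorem~\ref{thm:regions}(ii) gives $4/17$ for
every $E$ when $\alpha=1$ and $\gamma=0$. Theorem~\ref{thm:lip} gives
$4/11$ for every $E$ and $4/9$ for almost every $E$.

The number $D^\sharp$ is the dimension of a finer parameter space
$\cZ_E^\sharp\to\cZ_E$, defined in Section~\ref{subsec:spaces}. The point
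$z_E^\sharp(W)$ records the lattices of $W$ and $E/W$ themselves, not
only their isometry classes. Over $\Q$ this is, apart from orientations
and the height coordinate, the space of pairs of lattices of
\cite{HK23}. It has a natural metric, a measure $\lambda_E^\sharp$, and
dilations $a(B)$ which multiply the height by $B$.

\begin{theorem}\label{thm:framed}
Let $E$ be any rigid adelic space of height one. If
$\Psi:\cZ_E^\sharp\to\C$ is bounded Lipschitz and vanishes for $r>M_0$,
then for all $B\ge2$ and $\eps>0$,
\[
 \sum_W\Psi\bigl(a(B)^{-1}z_E^\sharp(W)\bigr)
 =\mathfrak aB^{\kappa n}\int\Psi\,d\lambda_E^\sharp
 +O_{E,M_0,\eps}\bigl(\|\Psi\|_\BL
   B^{\kappa n-\kappa n/D^\sharp+\eps}\bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:optimal}
Let $E$ be any rigid adelic space of height one and let $B$ be large. The
following hold with constants independent of $B$.
\begin{enumerate}
\item There is $\Psi$ on $\cZ_E$, vanishing for $r>1$, with
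$\|\Psi\|_\BL\le1$ and
$|\mathcal E_B(\cZ_E,\Psi)|\gg B^{\kappa n-\kappa n/D^\flat}$. The same
holds on $\cZ_E^\sharp$ with $D^\sharp$ in place of $D^\flat$.
\item There is $\Omega$ as in Theorem~\ref{thm:regions}\textup{(ii)},
with $\gamma=0$, such that
$|\mathcal E_B(\Omega,1)|\gg B^{\kappa n-\alpha\kappa n/D^\flat}$.
\item If $n\ge3$, there is $\Omega$ satisfying the conditions of
Theorem~\ref{thm:regions}\textup{(ii)} with $\alpha=1$ and
$\gamma=b/(\kappa n)$, such that
$|\mathcal E_B(\Omega,1)|\gg B^{\kappa n}$.
\end{enumerate}
\end{theorem}

Two questions remain open. For $n\ge3$ we do not know whether
$\mathcal N$ can be taken empty, so for a given space such as $\Q^n$ we
prove only the case $D=D^\sharp$. For regions, the saving
$\delta_{\alpha,0}(D^\flat)$ differs from the limit
$\alpha\kappa n/D^\flat$ by a factor $1-O(1/(\kappa n))$, and we do not
know the exact value.

When $\min\{d,e\}=1$, the lattice of rank $n-1$ determines the other one.
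For bounded shapes the saving $\kappa n/D^\sharp=1/(n-1)$ can then be
reached by counting bases, as in \cite{Sch68}. In that case the main new
point is the exponent $\kappa n/D^\flat$.

\subsection{Idea of the proof}

We smooth the counting measure at scale $h$ and bound its variance as $E$
varies. By unfolding, the variance is the squared Hilbert--Schmidt norm
of a constant term map, restricted to frequencies at most $1/h$.

We do not use a uniform spectral gap. Instead we sort the automorphic
spectrum of $\GL_n$ by its Speh blocks. Each family has its own gap
$\theta\in[1/\ell,1]$, which governs the decay of constant terms and does
not depend on the Ramanujan conjecture. We show that a family with gap
$\theta$ has effective dimension at most $h^{-D\theta}$. Its contribution
to the relative variance is then $(h^{-D}B^{-\kappa n})^\theta$, which is
small as soon as a box of side $h$ is expected to contain many points.
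Balancing multiplicity against decay in this way goes back to Sarnak and
Xue \cite{SX91}. For $D=D^\flat$ we also rescale a small ball of the
Grassmannian by a diagonal flow, as in \cite{HdS25,PY26}.

The Borel--Cantelli lemma gives the results for almost every $E$. A small
change of the archimedean norms of $E$ moves all the points
$z_E^\sharp(W)$ by a single bi-Lipschitz map. On $\cZ_E^\sharp$, the
result for almost every $E$ therefore implies the result for every $E$.

\subsection{Organization of the paper}

Section~\ref{sec:geometry} contains the geometry of numbers and defines
the parameter spaces. Section~\ref{sec:spectral} treats Eisenstein series
and counts the spectrum. The variance bound is proved in
Section~\ref{sec:variance}, and the main theorems in
Section~\ref{sec:proofs}.

\section{Successive minima and parameter spaces}\label{sec:geometry}

Replacing $E$ by $\widehat E$ and $B$ by $H(E)^{-d/n}B$, we assume
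$H(E)=1$. Implied constants may depend on $K$, $n$ and $\eps$. The
constants $C$ and $\eps$ may change from line to line. When a set is
defined by conditions such as $r\asymp T$, the implied constants are
arbitrary but fixed. A dyadic number is a power of $2$.

\subsection{Quantitative cusp estimates}

Heights are multiplicative in exact sequences. We use the following facts
about an $m$-dimensional space $F$, with constants independent of $F$
\cite[Lemma~2.6 and Proposition~6.1(i)]{Di26}.
\begin{enumerate}[label=(M\arabic*)]
\item There is a full flag $(F_i)$ with
$H(F_i)\asymp\lambda_1(F)\cdots\lambda_i(F)$.
\item The number of lines of height at most $T$ in $F$ is
$\ll\max_{U\subset F}(T^{\dim U}/H(U))^\kappa$.
\end{enumerate}
The product formula gives $\lambda_m(F)\lambda_1(F^\vee)\ge1$, and the
annihilator of $F_{m-1}$ shows that this product is $\ll1$. On
$\mathcal X_E$ put
\[
 \varsigma=\max\{\tau_E,\lambda_1(L_1)^{-1}\}.
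\]
Changing the archimedean norms by factors $1+O(h)$ changes all minima by
such factors. Hence $\log\tau_E$ and $\log\varsigma$ are uniformly
locally Lipschitz. If $n=2$, then $\varsigma\equiv2$.

\begin{lemma}\label{lem:cusp}
For $T,R\ge1$,
\[
 \#\{W:H(W)\le T,\ \varsigma(x_E(W))>R\}\ll_E T^{\kappa n}R^{-b+\eps},
 \qquad \mu_E\{\varsigma>R\}\ll_E R^{-b+\eps}.
\]
Moreover, $\tau_E(x_E(W))\ll_E H(W)$ for every $W$.
\end{lemma}

\begin{proof}
By (M1), all subspaces of $E$ have height $\gg_E1$. Fix dyadic numbers
$a_1\le\dots\le a_d$ and count the $W$ with
$a_i\le\lambda_i(W)<2a_i$ by building the flags $(W_i)$ of (M1). Every
subspace of $E/W_{i-1}$ has height $\gg_E H(W_{i-1})^{-1}$, and
$a_i\gg_E1$. By (M2), there are
$\ll_E(a_i^{n-i+1}a_1\cdots a_{i-1})^\kappa$ choices of $W_i$ for given
$W_{i-1}$. The number of $W$ is therefore
\[
 \ll_E(a_1\cdots a_d)^{\kappa n}\,\Pi^{-\kappa},
 \qquad\Pi=\prod_{i<j}a_j/a_i.
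\]
Both $\lambda_d(\widehat W)^d$ and $\lambda_1(\widehat W)^{-d}$ are
$\ll\Pi$, and a value of $\Pi$ arises from $O(\log^d2\Pi)$ choices of the
ratios $a_j/a_i$. Thus
$\max\{\lambda_d(\widehat W),\lambda_1(\widehat W)^{-1}\}>R$ for
$O_E(T^{\kappa n}R^{-\kappa d+\eps})$ subspaces of height at most $T$.

The annihilator $W^\perp\subset E^\vee$ is isometric to $(E/W)^\vee$. It
has height $H(W)$, and
$\lambda_e(\widehat{E/W})\asymp\lambda_1(\widehat{W^\perp})^{-1}$. So the
same bound, with $e$ in place of $d$, applies to
$\lambda_e(\widehat{E/W})$. A shape of dimension one has minimum $1$.
This proves the first estimate. The second follows from the first and the
weak convergence to $\mu_E$ in \cite[Theorem~1.3]{Di26}, since
$\{\varsigma>R\}$ is open. Finally, $\lambda_d(\widehat W)\ll_E H(W)$ by
(M1), and $\lambda_e(\widehat{E/W})\le\lambda_n(E)H(W)^{1/e}$.
\end{proof}

The next bound is uniform in the ambient space.

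\begin{lemma}\label{lem:mult}
Let $F$ have dimension $n$ and height one, and let $R\ge1$. The number of
$d$-dimensional $W\subset F$ with $H(W)\asymp R^{2de/n}$ and
$\varsigma(x_F(W))\ll R$ is $\ll R^{2\kappa de}\log^d2R$, with a constant
independent of $F$.
\end{lemma}

\begin{proof}
Put $a_i=\lambda_i(W)$ and $c_j=\lambda_j(F/W)$. The hypotheses give
$a_1/c_e\gg H(W)^{n/de}R^{-2}\gg1$, and they leave $O(\log^d2R)$
possibilities for the dyadic sizes of the $a_i$. Fix these sizes and
count flags again.

If $W_{i-1}$ occurs in the flag of some $W$, then $F/W_{i-1}$ has a full
flag whose graded pieces have heights comparable to
$a_i,\dots,a_d,c_1,\dots,c_e$. Intersect this flag with a subspace $U$.
The induced maps on graded pieces do not increase norms, so $H(U)$ is at
least the product of the heights of $\dim U$ of the pieces. By (M2), the
number of choices of $W_i$ is
$\ll\prod_j(a_i/c_j)^\kappa\asymp(a_i^eH(W))^\kappa$. The product of
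these bounds over $i$ is $\asymp H(W)^{\kappa n}$.
\end{proof}

\subsection{The parameter spaces and their measures}\label{subsec:spaces}

Let $G=\GL_n$, let $\Kc=\Kc_\infty\Kc_f$ be the standard maximal compact
subgroup of $G(\A)$, and let $G_\infty^1=G(K_\infty)\cap G(\A)^1$. Let
$P=MN$ be the stabilizer of the span $W_0$ of the last $d$ basis vectors,
and let $\Kc_M=M(K_\infty)\cap\Kc_\infty$. Put
\begin{gather*}
 [G]=G(K)\backslash G(\A)^1/\Kc_f,\qquad
 Y^\sharp=N(\A)M(K)\backslash G(\A)^1/\Kc_f,\qquad
 Y^\flat=S\times\Kc_M\backslash\Kc_\infty,\\
 S=M(K)\backslash(M(\A)\cap G(\A)^1)/(M(\A)\cap\Kc)
  =(0,\infty)\times\cX_{K,d}\times\cX_{K,e}.
\end{gather*}
The first coordinate $r$ of $S$ is $|\det|_\A^{1/\kappa}$ of the block of
size $d$. We give $[G]$ its invariant probability measure, and write
$[G]_X=\{g:\lambda_1(E_g)\ge1/X\}$.

The Iwasawa decomposition gives a map $Y^\sharp\to Y^\flat$,
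$mk\mapsto(m,k)$. On $Y^\flat$ we use the logarithmic metric. On
$Y^\sharp$, the distance from $y$ to $y'$ is the infimum of
$\operatorname{dist}(1,x)$ over $x\in G_\infty^1$ with $y'=yx$, truncated
at $1$. Here $\operatorname{dist}$ is a Riemannian distance which is left
invariant and right $\Kc_\infty$-invariant. The map
$Y^\sharp\to Y^\flat$ is Lipschitz. Right translation by a bounded
element of $G_\infty^1$ changes distances, $r$ and $\varsigma$ by bounded
factors. The dilation $a(T)$ is left multiplication by
$\operatorname{diag}(T^{-1/e}I_e,T^{1/d}I_d)$ at the archimedean places.
It is an isometry which multiplies $r$ by $T$ and preserves $\varsigma$.

The determinant maps $Y^\sharp$ to
$K^\times\backslash\A^1/\widehat{\mathcal O}_K^\times$, and $Y^\flat$ to
the Arakelov class group. These are compact Lie groups of dimensions
\[
 u^\sharp=\kappa-1,\qquad u^\flat=r_1+r_2-1.
\]
Let $\bullet\in\{\sharp,\flat\}$, and let $Y_g^\bullet$ be the fibre over
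$\det g$. For $E=E_g$ we have $Y_g^\flat=\cZ_E$, and we define
$\cZ_E^\sharp=Y_g^\sharp$. For $W=W_0\eta$ with $\eta\in G(K)$, put
$z_E^\sharp(W)=\eta g$. Its image in $\cZ_E$ is $(H(W),x_E(W))$.

Let $\mm_g$ be the sum of the point masses at $\eta g$, for
$\eta\in P(K)\backslash G(K)$. Let $\overline\mm_g$ be the average of
$\mm_{g'}$ over the fibre of $\det$ in $[G]$ through $g$, and let
\[
 \Delta_g=\mm_g-\overline\mm_g.
\]
We use the same letters for the images of these measures in $Y^\flat$.
The image of $\overline\mm_g$ is $\mathfrak a\lambda_E$ by
\cite[\S3.2, Proposition~3.4]{Di26}, and we put
$\lambda_E^\sharp=\overline\mm_g/\mathfrak a$. Unfolding gives
\begin{equation}\label{eq:unfold}
 \int_{[G]}\phi(g)\,\mm_g\,dg=\phi_P(y)\,dy,
\end{equation}
where $\phi_P$ is the constant term of $\phi$ along $P$, and
$dy=\delta_P(m)^{-1}dm\,dk$ is the invariant measure. The dilation $a(T)$
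multiplies both $dy$ and $\overline\mm_g$ by $T^{\kappa n}$.

Scalar matrices in $G_\infty^1$ act isometrically on $Y^\bullet$,
preserve $r$ and $\varsigma$, and permute the measures $\overline\mm_g$.
Through this action, a neighbourhood of $Y_g^\bullet$ is the product of
$Y_g^\bullet$ and a ball of dimension $u^\bullet$. The metric and the
measure are products up to constants.

\section{Spectral estimates}\label{sec:spectral}

\subsection{Preliminaries on Eisenstein series}

A \emph{datum} $\pi$ is a sequence $(m_i,k_i,\sigma_i)_{1\le i\le p}$
with $\sum m_ik_i=n$. Here $\sigma_i$ is a unitary cuspidal
representation of $\GL_{m_i}(\A)$, trivial on the positive real scalars
and unramified at the finite places. Write $|\sigma_i|$ for the norm of
its infinitesimal character. Let $V_\pi$ be the space of $\Kc_f$-fixed,
$\Kc_\infty$-finite vectors in the representation induced from
$\bigotimes_i\Speh(\sigma_i,k_i)$. Let $V_\pi(X)$ be the sum of its
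$\Kc_\infty$-types with Casimir eigenvalue at most $X^2$. Put
$\mathfrak s=\{s\in\R^p:\sum m_ik_is_i=0\}$, and write $\Eis(v,s)$ for
the Eisenstein series of $v\in V_\pi$ at $s\in\mathfrak s_\C$. We need
three results of Langlands and of M\oe glin and Waldspurger
\cite{MW89,MW95}.
\begin{enumerate}[label=(E\arabic*)]
\item There are constants $c_\pi\asymp1$ such that, for
$\Phi\in C_c^\infty([G])$,
\[
 \|\Phi\|_2^2=\sum_\pi c_\pi\int_{i\mathfrak s}\sum_v
 |\langle\Phi,\Eis(v,s)\rangle|^2\,ds,
\]
where $v$ runs over an orthonormal basis of $V_\pi$. The data with
$\sum m_i=1$ give the characters $\chi\circ\det$. By duality,
$\|\int f(s)\Eis(v,s)\,ds\|_2\ll\|f\|_2\|v\|$.
\item Let $\nu$ be the concatenation of the segments
$(\frac{k_i-1}2,\frac{k_i-3}2,\dots,\frac{1-k_i}2)$. For each
$v\in V_\pi$ there is a vector $f$, induced from the cuspidal
representation $\bigotimes_i\sigma_i^{\otimes k_i}$, such that for
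generic $s$
\[
 \Eis(v,s)=\lim_{z\to0}z^{\sum(k_i-1)}\Eis(f,s+(1+z)\nu).
\]
\item The constant term $\Eis(f,\mu)_P$ is a sum of at most $n!$ terms.
They are indexed by permutations $w$ of the cuspidal blocks which put
blocks of total size $d$ last. The term of $w$ is the Eisenstein series
on $M$ of $\mathcal M(w,\mu)f$ at $w\mu$, where $\mathcal M(w,\mu)$ is
the intertwining operator \cite[II.1.7]{MW95}.
\end{enumerate}

Let $\mathsf S$ be the shift operator on sequences.

\begin{lemma}\label{lem:rec}
Suppose that a sequence $(y_j)_{j\ge0}$ in a normed space is annihilated
by $\prod_{i=1}^k(\mathsf S-z_i)$, where $|z_i|\le\varrho$. Then
$\|y_j\|\ll_k(1+j)^k\max_{i<k}\varrho^{j-i}\|y_i\|$.
\end{lemma}

\begin{proof}
Rescale so that $\varrho=1$. Apply induction on $k$ to
$y'=(\mathsf S-z_k)y$, and use $\|y_{j+1}\|\le\|y_j\|+\|y'_j\|$.
\end{proof}

\subsection{A local bound for Eisenstein series}

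For a fixed spherical vector, a bound of the following kind is
\cite[Theorem~1]{JK22}. We need all $\Kc_\infty$-types, with the supremum
over vectors inside the integral.

\begin{proposition}\label{prop:local}
Let $X\ge3$, let $|\sigma_i|\le X$ for all $i$, and let
$s_0\in i\mathfrak s$ with $\|s_0\|\le X$. Let
$\Eis_X(s):V_\pi(X)\to L^2([G]_X)$ be the map $v\mapsto\Eis(v,s)$. Then
\[
 \int_{s\in i\mathfrak s,\ \|s-s_0\|\le1}\|\Eis_X(s)\|_\op^2\,ds
 \ll(\log X)^C.
\]
\end{proposition}

\begin{proof}
The case $p=1$ is trivial. It suffices to treat a ball of small fixed
radius. Let $U$ be a complex ball about $s_0$. We shrink its radius
finitely many times, by amounts depending only on $K$ and $n$.

\emph{Step 1: intertwining operators.} We construct a polynomial $q$ such
that each $q(s)\mathcal M(w,s)$ is holomorphic on $U$, and
\begin{equation}\label{eq:q}
 \|q(s)\mathcal M(w,s)|_{V_\pi(X)}\|_\op\le X^C\ \text{ on }U,\qquad
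 |q|\ge\exp(-C\log^2X)\ \text{ on }U\cap i\mathfrak s.
\end{equation}
The operator $\mathcal M(w,s)$ is a product of rank one operators, at
most one for each pair $i<j$. Each has the form
$\mathsf n(z)\mathcal R(z)$ with $z=s_i-s_j$, where $\mathsf n$ is the
normalizing factor and $\mathcal R$ is the normalized operator.

The finite components of $\mathcal R$ act on unramified vectors with norm
$\asymp1$. By \cite[Proposition~4.2]{MS04}, the archimedean components
are holomorphic for $\Re z>-c$, with $c=c(n)>0$. By Lapid's appendix to
\cite{MS04}, their norms on $\Kc_\infty$-types of size at most $X$ are at
most $X^C$ for $|\Re z|\le c/2$.

Let $\Lambda$ be the completed $L$-function of
$\sigma_i\times\widetilde\sigma_j$. Up to an $\epsilon$-factor of bounded
conductor, $\mathsf n(z)$ is the product of the quotients
$\Lambda(z+x+x')/\Lambda(z+x+x'+1)$, with $x$ and $x'$ in the two
segments of $\nu$. Telescoping over the longer segment and using the
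functional equation, we get
\[
 |\mathsf n(z)|\asymp\prod_t
 \left|\frac{\Lambda(t-\bar z)}{\Lambda(t+z)}\right|,
\]
where $t$ runs over at most $n$ numbers in $\frac12\Z\cap[1,n]$.
Removing the possible poles of $\Lambda$ at $0$ and $1$ changes this by a
bounded factor, so we regard $\Lambda$ as entire.

Let $z_0$ be the value of $z$ at $s_0$. There are $O(\log X)$ zeros
$\zeta$ of $\Lambda$ within distance $1$ of $t+z_0$, and for $z$ near
$z_0$ we have
\[
 \frac{\Lambda'}{\Lambda}(t+z)=\sum_\zeta\frac1{t+z-\zeta}+O(\log X).
\]
This is \cite[Proposition~5.7]{IK04}; the gamma factors have no poles
nearby, by the Luo--Rudnick--Sarnak bounds in the form of
\cite[\S3]{MS04}. Integrating from $z$ to $-\bar z$ shows that
$\mathsf n(z)\prod_{t,\zeta}(t+z-\zeta)$ is holomorphic and at most $X^C$
near $z_0$. The product $\prod_{t,\zeta}(t+z-\zeta)$ is itself at most
$X^C$ there. Brumley's zero-free region \cite{Bru06,Lap13} gives
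$\Re\zeta\le1-X^{-C}$, so each factor has modulus at least $X^{-C}$ for
imaginary $z$. Let $q$ be the product of these polynomials over $i<j$.
Then \eqref{eq:q} holds.

\emph{Step 2: $q\Eis_X$ is holomorphic on $U$ and has norm at most
$X^C$.} Fix a unit vector $v\in V_\pi(X)$. Let $\wedge^t$ be Arthur's
truncation at $t\rho^\vee$, where $t$ is a large integer and $\rho^\vee$
is the half sum of the positive coroots. Put
\begin{align*}
 I(t)&=\langle\wedge^t\Eis(v,s),\wedge^t\Eis(v,s')\rangle,\\
 \omega(t)&=\sum_{w,w'}c_{w,w'}
 \frac{\exp(t\langle ws+w'\bar s',\rho^\vee\rangle)}
      {\prod_\beta\langle ws+w'\bar s',\beta^\vee\rangle}
 \langle\mathcal M(w,s)v,\mathcal M(w',s')v\rangle.
\end{align*}
The sum is over pairs of permutations of the $p$ blocks which give the
same standard parabolic subgroup, $\beta$ runs over its simple roots, and
the $c_{w,w'}$ are the usual volume constants. For cuspidal data one has
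$I=\omega$ \cite[\S4]{Art80}. In general, $\omega$ is regular for
imaginary $s,s'$, and there $I(t)-\omega(t)\to0$ as $t\to\infty$
\cite[\S9]{Art82}. This convergence is not uniform in $v$, and we argue
as follows.

By (E2) and the cuspidal formula, for generic $s,s'$ the sequence
$y=I-\omega$ is annihilated by a product of boundedly many operators
$\mathsf S-\exp(x+L(s,\bar s'))$. The real numbers $x$ and the real
linear forms $L$ belong to finite sets depending only on $K$ and $n$.
For imaginary $s,s'$ we have $y(t)\to0$, so the factors with $x\ge0$ may
be omitted. The shorter recurrence is an identity between meromorphic
functions of $(s,\bar s')$. It therefore holds for all generic $s,s'$.

Take $s'=s$ generic in $U$. The remaining roots have modulus at most some
fixed $\varrho<1$. By Lemma~\ref{lem:rec} there are bounded integers
$j\ge k$ with
\[
 |y(t+j)|\le\tfrac12\max_{0\le i<k}|y(t+i)|.
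\]
The truncation operators are self-adjoint, and
$\wedge^{t'}\wedge^t=\wedge^t$ for $t'\ge t$ by
\cite[Lemma~1.1]{Art80}. Hence $I$ is nonnegative and nondecreasing. With
$\omega^*=\max_{0\le i\le j}|\omega(t+i)|$ we obtain
\[
 \max_{i<k}|y(t+i)|\le I(t+j)+\omega^*
 \le\tfrac12\max_{i<k}|y(t+i)|+2\omega^*.
\]
Thus $I(t)\le5\omega^*$. Choose $t\asymp\log X$ so large that $\wedge^t$
does not change a function on $[G]_X$.

The denominators in $\omega$ are linear forms, and $\omega$ is regular at
the origin. So none of their zero hyperplanes is a polar divisor of
$\omega$. Consequently $q(s)\overline{q(s')}\,\omega(t+i)$ is holomorphic
in $(s,\bar s')$ for $s,s'\in U$. By \eqref{eq:q}, its product with all
the denominators is at most $X^C$. The maximum principle, on circles
which avoid the zeros of the denominators, removes these factors after
shrinking $U$. Hence $\|q(s)\Eis_X(s)\|_\op\le X^C$ for generic $s\in U$.
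A bounded meromorphic function is holomorphic, so Step~2 is complete.

\emph{Step 3: from a polynomial to a logarithmic bound.} Let $\mathcal P$
be the Taylor polynomial of $q\Eis_X$ at $s_0$ of degree
$N_0=\lceil C'\log^2X\rceil$. Let $U_0$ be the set of imaginary points in
the ball of half the radius of $U$. If $C'$ is large, Step~2 and
\eqref{eq:q} give $\|\Eis_X-\mathcal P/q\|_\op\le1$ on $U_0$.

The scalar polynomials of degree at most $N_0$, divided by $q$, form a
subspace of $L^2(U_0)$ of dimension $J\ll N_0^n$. Choose an orthonormal
basis $f_1,\dots,f_J$. Then $\mathcal P/q=\sum_jf_j\mathcal A_j$, where
\[
 \mathcal A_j=\int_{U_0}\overline{f_j}\,\frac{\mathcal P}q\,ds
 =\int_{U_0}\overline{f_j}\,\Eis_X\,ds+O(1).
\]
By (E1), $\|\mathcal A_j\|_\op\ll1$. Therefore
$\|\Eis_X(s)\|_\op\ll1+\sum_j|f_j(s)|$ on $U_0$, and the integral of its
square is $\ll J^2$.
\end{proof}

\subsection{Counting the spectrum}

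For $v\mid\infty$ let $n_v=[K_v:\R]$. For a cuspidal representation
$\sigma$ of $\GL_m(\A)$, let $|\sigma|_v$ be $1$ plus the norm of its
infinitesimal character on $\SL_m(K_v)$. We call $\sigma$ spherical if it
has a nonzero vector fixed by the maximal compact subgroup. The following
are Weyl upper bounds of a familiar kind; we include the proof for the
sake of uniformity.

\begin{lemma}\label{lem:weyl}
Let $X\ge2$ and $1\le X_v\le X$. Consider cuspidal representations
$\sigma$ of $\GL_m(\A)$ of the kind allowed in a datum.
\begin{enumerate}
\item The number with $|\sigma|\le X$ and $|\sigma|_v\le X_v$ for all
$v\mid\infty$ is
\[
 \ll X^{\kappa-1+\eps}\prod_vX_v^{n_v(m(m+1)/2-1)}
 \le X^{\kappa m(m+1)/2-1+\eps}.
\]
\item The number of spherical $\sigma$ with $|\sigma|\le X$ is
$\ll X^{(\kappa m^2+r_1m)/2-1+\eps}$.
\item For every datum,
$\dim V_\pi(X)\ll X^{\kappa(n^2-\sum m_ik_i^2)/2}$.
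\end{enumerate}
\end{lemma}

\begin{proof}
There are $O(X^{\kappa-1})$ possible central characters in (i), and
$O(X^{r_1+r_2-1})$ in (ii). Fix one, and work modulo the centre.

For (i), let $\mathcal V$ be spanned by the unramified vectors of these
representations whose types under $\Kc_v\cap\SL_m(K_v)$ have size at most
$CX_v$. The Laplacian of $\SL_m(K_v)$ is a combination of two Casimir
operators. Hence $\|Z\phi\|_2\ll X_v\|\phi\|_2$ for $\phi\in\mathcal V$
and unit vectors $Z\in\mathfrak{sl}_m(K_v)$. Where a simple root exceeds
$X'$ on a Siegel set, a cusp form has mean zero on unipotent orbits of
diameter $O(1/X')$. By the Poincar\'e inequality, the norm of $\phi$
outside $[\GL_m]_{X^C}$ is at most $\frac14\|\phi\|_2$.

Let $\psi$ be the normalized indicator of a product of balls of radii
$c/X_v$ in $\SL_m(K_\infty)$, with $c$ small. Convolution with $\psi$
moves $\phi$ by at most $\frac14\|\phi\|_2$. So $\dim\mathcal V$ is at
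most four times the squared Hilbert--Schmidt norm of this convolution
followed by restriction to $[\GL_m]_{X^C}$. At a point of a Siegel set,
the number of terms in the kernel is bounded by a multiple of the modulus
character of the Borel subgroup. The Haar density is the inverse of that
character. Hence
\[
 \dim\mathcal V\ll\|\psi\|_2^2\log^mX
 \ll X^\eps\prod_vX_v^{n_v(m^2-1)}.
\]

Each $\sigma_v$ is generic. So it is fully induced from characters and
some number $j$ of discrete series of $\GL_2(\R)$, and the lowest weights
of the inducing data on $\SL_m$ are $O(X_v)$. It is thus the space of
sections of a bundle over a flag manifold of dimension $n_vm(m-1)/2-j$,
whose fibre has $\gg X_v^j$ weights of size $O(X_v)$. Take sections
supported in disjoint balls of radius $1/X_v$ and apply the min--max
principle. For large $C$, this shows that $\sigma$ contributes
$\gg\prod_vX_v^{n_vm(m-1)/2}$ to $\dim\mathcal V$, and (i) follows.

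For (ii), use the spherical vectors and let $\psi$ be the normalized
indicator of the $c/X$-neighbourhood of the maximal compact subgroup.
Then $\|\psi\|_2^2\asymp X^{(\kappa m^2+r_1m)/2-r_1-r_2}$.

For (iii), if $\sigma_v$ is induced from essentially square integrable
representations, then $\Speh(\sigma,k)_v$ is induced from their Speh
representations \cite[\S3]{MS04}. That of a character is a character of
$\GL_k$. That of a discrete series of $\GL_2(\R)$ is a subquotient of a
representation induced from a character of $\GL_k\times\GL_k$
\cite{SS90}. As a $\Kc_\infty$-module, $V_\pi$ therefore embeds in the
sections of a homogeneous line bundle over a flag manifold of dimension
$\kappa(n^2-\sum m_ik_i^2)/2$. The heat kernel of $\Kc_\infty$ is
positive, so the heat trace of this bundle is at most that of the trivial
bundle. Evaluating at time $X^{-2}$ gives (iii).
\end{proof}

A \emph{splitting} of $\pi$ is a choice of integers $d_i,e_i\ge0$ with
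$d_i+e_i=k_i$ and $\sum m_id_i=d$. Its \emph{gap} is
\[
 \theta=1-\frac1{de}\sum_im_id_ie_i.
\]
Let $\theta_\pi$ be the least gap of a splitting of $\pi$. Call $\pi$
\emph{exceptional} if $d=e=2$, $p=1$ and $m_1=k_1=2$.

\begin{lemma}\label{lem:density}
Every splitting satisfies:
\begin{enumerate}
\item $\theta\ge1/\ell$, unless $\sum m_i=1$;
\item $\sum m_i-1\le(n-1)\theta$ and
$\sum m_i^2-1\le(d^2+e^2-1)\theta$;
\item $\frac12\bigl(n^2-\sum m_ik_i^2+\sum m_i(m_i+1)\bigr)-1
\le(n^2-1-de)\theta$, unless $\pi$ is exceptional.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide the vertices of the complete bipartite graph with sides $d$ and
$e$ into classes, $m_i$ of which have $d_i$ and $e_i$ vertices on the two
sides. Then $de\theta$ edges join different classes. The graph cannot be
disconnected by removing fewer than $\min\{d,e\}$ edges. This gives (i).

Put $x_i=m_id_i/d$ and $y_i=m_ie_i/e$, so that $\sum x_i=\sum y_i=1$. Put
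\[
 \vartheta=1-\theta=\sum_jy_jd_j/d=\sum_ix_iy_i/m_i.
\]
Let $m_{ij}=m_i$ for $i\ne j$ and $m_{jj}=m_j-1$. Then
$d-d_j=\sum_im_{ij}d_i$. Averaging over $j$ with weights $y_j$ gives
\begin{gather*}
 d\theta=\sum_id_i(m_i-y_i),\qquad
 d^2\theta\ge\sum_im_id_i(m_i-y_i),\\
 d^2+\sum_im_id_i^2-2d^2\vartheta
 =\sum_jy_j\Bigl((d-d_j)^2+\sum_im_{ij}d_i^2\Bigr)
 \ge\sum_im_id_i^2(m_i+1-2y_i).
\end{gather*}
The same relations hold with $(e,e_i,x_i)$ in place of $(d,d_i,y_i)$.
The inequalities in (ii) say that $\sum m_i\le(d+e)\theta+\vartheta$ and
$\sum m_i^2\le(d^2+e^2)\theta+\vartheta$. The inequality in (iii)
rearranges to
\[
 \sum m_i(m_i+1)\le d^2+e^2+\sum m_i(d_i^2+e_i^2)
 -2(d^2+e^2)\vartheta+2\vartheta.
\]
So (ii) and (iii) follow, respectively, if for each $i$ we have
\begin{align*}
 d_i(m_i-y_i)+e_i(m_i-x_i)+x_iy_i/m_i^2&\ge m_i,\\
 d_i^2(m_i+1-2y_i)+e_i^2(m_i+1-2x_i)+2x_iy_i/m_i^2&\ge m_i+1.
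\end{align*}
Both are clear if $d_ie_i=0$, so let $d_i,e_i\ge1$. For $m_i=1$ both
follow from $(1-x_i)(1-y_i)\ge0$. Since $x_i,y_i\le1$, the first holds
for $m_i\ge2$, and the second holds for $m_i\ge3$ and also for $m_i=2$
with $\max\{d_i,e_i\}\ge2$. If $m_i=2$ and $d_i=e_i=1$, the second reads
$4/d+4/e-2/(de)\le3$. As $d,e\ge2$, this fails only for $d=e=2$, and then
$\pi$ is exceptional.
\end{proof}

\subsection{Constant terms}

\begin{lemma}\label{lem:constant}
Let $s\in i\mathfrak s$. If $\pi$ has no splitting, then
$\Eis(v,s)_P=0$. Otherwise:
\begin{enumerate}
\item The sequence of functions $y\mapsto\Eis(v,s)_P(a(2^j)y)$ is
annihilated by a product of at most $n!$ operators $\mathsf S-z$ with
$|z|\le2^{-\kappa n\theta_\pi/2}$.
\item The linear map which sends $v\in V_\pi$ to the function
$m\mapsto\int_{\Kc_M}\Eis(v,s)_P(mk)\,dk$ on $S$ has rank at most $n!$.
It vanishes unless all $\sigma_i$ are spherical.
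\item If $\pi$ is exceptional and $\phi\in V_\pi$, then
\[
 \int_{r\asymp T}|\phi_P|^2\,dy\ll T^{2\kappa}\|\phi\|_2^2
 \prod_{v\mid\infty}|\sigma_1|_v^{-n_v/2+\eps}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A term in (E3) determines a splitting, where $d_i$ is the number of
copies of $\sigma_i$ placed last. Under $a(T)$ this term is multiplied by
$T$ to the power
\[
 -\frac{\kappa n}2+\frac{\kappa n}{de}\sum m\mu,
\]
where the sum is over the blocks placed last, with sizes $m$ and
parameters $\mu$. At $s+\nu$ the real part of the sum is at most
$\frac12\sum m_id_ie_i$. The resulting recurrence passes to the limit in
(E2), and then to all imaginary $s$ by continuity. This proves the first
assertion and (i).

After averaging over $\Kc_M$, each term in (E3) is a multiple of one
spherical Eisenstein series on $M$, which does not depend on $f$. This
follows from multiplicity one and the uniqueness of spherical vectors.
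The multiple is zero unless all $\sigma_i$ are spherical. A bound on the
rank is a closed condition, so it passes to both limits. This proves
(ii).

For (iii), write $\phi$ as the residue of $\Eis(f,(z/2,-z/2))$ at $z=1$.
Let $\mathcal M_1$ be the residue there of the intertwining operator
$\mathsf n(z)\mathcal R(z)$. Then $\phi_P=r^{-\kappa}\mathcal M_1f$. By
the Maass--Selberg relations, $\mathcal M_1\ge0$ and
$\|\phi\|_2^2\asymp\langle\mathcal M_1f,f\rangle$. So the integral is
\[
 \ll T^{2\kappa}\|\mathcal M_1f\|^2
 \ll T^{2\kappa}\|\mathcal M_1\|_\op\|\phi\|_2^2.
\]
On each $\Kc_\infty$-type, the archimedean part of $\mathcal R$ is
rational, unitary on the imaginary axis, and holomorphic for $\Re z\ge0$.
The maximum principle gives $\|\mathcal R(1)\|_\op\ll1$. Put
$X_0=\prod_v|\sigma_1|_v^{n_v}$. By Stirling's formula,
\[
 |\operatorname{Res}_{z=1}\mathsf n(z)|\ll
 X_0^{-1}L(1,\Ad\sigma_1)/L(2,\Ad\sigma_1),
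\]
where $L$ is the finite part. By \cite{GJ78}, $L(z,\Ad\sigma_1)$ is
entire, and its Euler product converges absolutely for
$\Re z\ge\frac32+\eps$, uniformly in $\sigma_1$. Its analytic conductor
is $\asymp X_0^2$. Hence $L(2,\Ad\sigma_1)\gg1$, and convexity gives
$L(1,\Ad\sigma_1)\ll X_0^{1/2+\eps}$.
\end{proof}

\section{The variance estimate}\label{sec:variance}

Let $h>0$ be small. An \emph{$h$-bump} on a Lie group $L$ is a smooth
probability density, supported within $O(h)$ of the identity, whose
derivatives of order $j$ are $O_j(h^{-j-\dim L})$. An \emph{$h$-average}
on $Y^\sharp$, respectively $Y^\flat$, is an operator
\[
 AF(y)=\int F(yx)\psi(x)\,dx,\qquad
 AF(m,k)=\iint F(mm',kk')\psi(m')\psi'(k')\,dm'\,dk'.
\]
In the first case $\psi$ is an $h$-bump on $G_\infty^1$. In the second,
$\psi$ and $\psi'$ are $h$-bumps on $M(K_\infty)\cap G_\infty^1$ and
$\Kc_\infty$, invariant under conjugation by $\Kc_M$ and $\Kc_\infty$,
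respectively. For a measure $\mm$, let $A^*\mm$ be the density of
$F\mapsto\mm(AF)$ with respect to $dy$.

Fix $\bullet\in\{\sharp,\flat\}$ and write $D=D^\bullet$,
$u=u^\bullet$. For $T,R\ge2$ put
\[
 \mathcal C(T,R)=\{y\in Y^\bullet:r\asymp T,\ \varsigma\ll R\},\qquad
 \xi(h)=h^{-D}R^{2\kappa de}T^{-\kappa n}.
\]

\begin{proposition}\label{prop:variance}
If $A$ is an $h$-average and $\xi(h)\le1$, then
\[
 \int_{[G]}\|A^*\Delta_g\|_{L^2(\mathcal C(T,R))}^2\,dg
 \ll T^{\kappa n+\eps}h^{-u}\xi(h)^{1/\ell}.
\]
\end{proposition}

\begin{proof}
The hypothesis gives $R,h^{-1}\le T^C$. We have
$\lambda_1(E_g)\ge\min\{\lambda_1(W),\lambda_1(E_g/W)\}$ for every $W$.
So all the points of $[G]$ which occur below lie in $[G]_{T^C}$.

\emph{Step 1: spectral expansion.} For $y\in\mathcal C(T,R)$ put
$\Phi_y(g)=A^*\mm_g(y)$. By \eqref{eq:unfold},
$\int\phi\,\Phi_y\,dg=\cT\phi(y)$, where in the two cases
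\begin{align*}
 \cT\phi(y)&=\int\phi_P(yx^{-1})\psi(x)\,dx,\\
 \cT\phi(m,k)&=\iint\!\int_{\Kc_M}\phi_P(mm'^{-1}k_0kk'^{-1})\,
 \delta_P(m')\psi(m')\psi'(k')\,dk_0\,dm'\,dk'.
\end{align*}
The function $g\mapsto A^*\Delta_g(y)$ is $\Phi_y$ minus its projection
onto the characters $\chi\circ\det$.

In both cases $\cT\phi(y)$ is an average of integrals
$\int\phi(xx'k)\widetilde\psi(x')\,dx'$, where $x\in[G]_{T^C}$,
$k\in\Kc_\infty$, and $\widetilde\psi$ obeys the bounds of an $h$-bump on
$G_\infty^1$. To see this in the second case, move $k'^{-1}$ to the left
of $k_0k$, and insert after $m$ an $h$-bump on $N(K_\infty)$. This does
not change $\phi_P$, and multiplication
$N\times M\times\Kc_\infty\to G$ is a submersion.

Let $\mathcal D$ be the positive Laplacian of $G_\infty^1$. Integration
by parts now gives $\|\mathcal D^j\Phi_y\|_2\ll_jT^Ch^{-2j}$, with $C$
independent of $j$. Thus the spectrum with
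$\mathcal D>(T^\eps/h)^2$ contributes $O(1)$, which is acceptable. By
elliptic estimates, on the rest of the spectrum the $\Kc_\infty$-type and
the infinitesimal character have size $O(T^\eps/h)$. With
$X=CT^\eps/h$, (E1) bounds the variance by a multiple of
\begin{equation}\label{eq:HS}
 1+\sum_{\substack{\pi:\ \sum m_i\ge2\\|\sigma_i|\le X}}
 \int_{\|s\|\le X}\|\cT\Eis(\cdot,s)\|_{\mathrm{HS}}^2\,ds.
\end{equation}
The norm is the Hilbert--Schmidt norm of a map
$V_\pi(X)\to L^2(\mathcal C(T,R))$. By Lemma~\ref{lem:constant}, only
data with a splitting contribute.

\emph{Step 2: a bound at low height.} For any set
$\mathcal L\subset Y^\sharp$, Cauchy--Schwarz and \eqref{eq:unfold} give
\begin{equation}\label{eq:bessel}
 \int_{\mathcal L}|\phi_P|^2\,dy\le
 \int_{[G]}|\phi(g)|^2\,\mm_g(\mathcal L)\,dg.
\end{equation}
In the case $\sharp$ put $T_0=R^{2de/n}$. Then \eqref{eq:bessel} and
Lemma~\ref{lem:mult} give
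\begin{equation}\label{eq:low}
 \int_{r\asymp T_0,\ \varsigma\ll R}|\cT\phi|^2
 \ll T^\eps T_0^{\kappa n}\|\phi\|_{L^2([G]_{T^C})}^2.
\end{equation}

In the case $\flat$ put $T_0=(R^2/h)^{de/n}$. We claim that
\eqref{eq:low} holds for each of the functions $\cT\phi(\cdot,k)$ on $S$.
Translating $\phi$, we may take $k=1$. The element $k_0k'^{-1}$ lies
within $O(h)$ of $\Kc_M$, and its distribution has density
$O(h^{-\kappa de})$ on $\Kc_\infty$. So the left side of \eqref{eq:low}
is $\ll h^{-\kappa de}\int_{\mathcal L}|\phi_P|^2\,dy$, where
\[
 \mathcal L=\{mk:r\asymp T_0,\ \varsigma\ll R,\
 \operatorname{dist}(k,\Kc_M)\ll h\}.
\]
Such a $k$ is the product of a bounded element of $P$ and an element
$\bar n=1+O(h)$ of the opposite unipotent radical. If $a$ is the matrix
of $a(h^{-de/n})$, then $a\bar na^{-1}$ is bounded. Hence
$\mathcal La^{-1}\subset\{r\asymp R^{2de/n},\ \varsigma\ll R\}$. By
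Lemma~\ref{lem:mult},
\[
 \mm_g(\mathcal L)=\mm_{ga^{-1}}(\mathcal La^{-1})
 \ll T^\eps R^{2\kappa de}.
\]
The claim now follows from \eqref{eq:bessel}.

\emph{Step 3: passage to height $T$.} In both cases $T_0\le T$, since
$\xi(h)\le1$ and $D\ge\kappa de$. The operator $\cT$ commutes with
dilations of the constant term. Apply Lemmas~\ref{lem:constant}(i)
and~\ref{lem:rec} with $2^j\asymp T/T_0$. Then \eqref{eq:low} gives
\begin{equation}\label{eq:high}
 \int_{r\asymp T,\ \varsigma\ll R}|\cT\Eis(v,s)|^2
 \ll T^{\kappa n+\eps}(T_0/T)^{\kappa n\theta_\pi}
 \|\Eis_{T^C}(s)\|_\op^2\|v\|^2.
\end{equation}
In the case $\flat$, this again holds on $S$ for each fixed $k$.

\emph{Step 4: summation.} Fix the numbers $(m_i,k_i)$, and with them
$\theta=\theta_\pi$. By Proposition~\ref{prop:local},
\[
 \int_{\|s\|\le X}\|\Eis_{T^C}(s)\|_\op^2\,ds\ll T^\eps X^{p-1}.
\]
A squared Hilbert--Schmidt norm is at most the rank times the squared
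operator norm. So these data contribute at most
$T^{\kappa n+\eps}(T_0/T)^{\kappa n\theta}X^w$ to \eqref{eq:HS}, where
$w$ is as follows.

In the case $\sharp$ we bound the rank by $\dim V_\pi(X)$. For
nonexceptional data, Lemma~\ref{lem:weyl}(i), (iii) and
Lemma~\ref{lem:density}(iii) give
\[
 w=\frac\kappa2\Bigl(n^2-\sum m_ik_i^2+\sum m_i(m_i+1)\Bigr)-1
 \le u+D\theta.
\]
In the case $\flat$, Lemma~\ref{lem:constant}(ii) shows that for each
fixed $k$ the rank is at most $n!$, and that only spherical $\sigma_i$
contribute. Lemmas~\ref{lem:weyl}(ii) and~\ref{lem:density}(ii) give
\[
 w=\sum_i\frac{\kappa m_i^2+r_1m_i}2-1
 \le u+\frac{\kappa(d^2+e^2-1)+r_1(n-1)}2\,\theta
 =u+(D-\kappa de)\theta.
\]
With the respective values of $T_0$, the contribution is in both cases
$\ll T^{\kappa n+\eps}h^{-u}\xi(h)^\theta$.

There remain the exceptional data in the case $\sharp$. Here
$\theta=\frac12$, $D=11\kappa$ and $\dim V_\pi(X)\ll X^{4\kappa}$. Use
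Lemma~\ref{lem:constant}(iii), and apply Lemma~\ref{lem:weyl}(i) in
dyadic ranges of the $|\sigma_1|_v$. The contribution is
\[
 \ll T^{2\kappa+\eps}X^{4\kappa}X^{\kappa-1}X^{3\kappa/2}
 \ll T^{\kappa n+\eps}h^{-u}\xi(h)^{1/2}.
\]
Since $\xi(h)\le1$, Lemma~\ref{lem:density}(i) completes the proof.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{A counting inequality}

For a real function $F$ on $Y_g^\bullet$, let $\osc_hF(y)$ be the
difference between its supremum and infimum on the open ball of radius
$h$ about $y$. Norms of functions on $Y_g^\bullet$ refer to
$\overline\mm_g$. Fix a sufficiently small constant $h_1=2^{-j_1}$.

\begin{proposition}\label{prop:count}
Let $F$ be a bounded real Borel function on $Y_g^\bullet$, supported in
$\{T/2\le r\le2T,\ \varsigma\le2R\}$, where $T,R\ge2$ are dyadic. Let
$0<h\le h_1$ and $\xi(h)\le1$. Then
\begin{multline*}
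 |\Delta_g(F)|\ll_g\|\osc_{Ch}F\|_1\\
 +T^{\kappa n/2+\eps}\Bigl(\xi(1)^{1/(2\ell)}\|F\|_2
 +\sup_{h\le h'\le h_1}\xi(h')^{1/(2\ell)}\|\osc_{Ch'}F\|_2\Bigr).
\end{multline*}
This holds for every $g$ if $\bullet=\sharp$ or $n=2$. Otherwise it holds
for $g$ outside a null set which is independent of $F,T,R,h$ and $\eps$.
\end{proposition}

\begin{proof}
For $j\ge j_1$ choose $2^{-j}$-averages $A'_j$ with uniform constants,
and put $A_j=\lim_kA'_k\cdots A'_{j+1}A'_j$. The kernel of $A_j$ is the
convolution of that of $A'_j$ with a probability measure supported within
$O(2^{-j})$ of the identity. So $A_j$ is a $2^{-j}$-average, and
$A_j=A_{j+1}A'_j$.

For each dyadic $T$ there are $O(\log^2T)$ pairs $(R,j)$ with
$\xi(2^{-j})\le1$. By Proposition~\ref{prop:variance}, Markov's
inequality and the Borel--Cantelli lemma, almost every $g$ satisfies
\begin{equation}\label{eq:good}
 \|A_j^*\Delta_g\|_{L^2(\mathcal C(T,R))}^2
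 \ll_gT^{\kappa n+\eps}2^{ju}\xi(2^{-j})^{1/\ell}
\end{equation}
for all these $(T,R,j)$ and every $\eps>0$. Fix such a $g$.

Extend $F$ to a neighbourhood of $Y_g^\bullet$ by the product structure
of Section~\ref{subsec:spaces}. Choose $J$ with $h\le2^{-J}<2h$. Let
$F^+(y)$ be the supremum of $F$ on a ball of radius $C'h$ about $y$, with
$C'$ so large that $F\le A_JF^+$. Since $\mm_g\ge0$,
\[
 \Delta_g(F)\le\Delta_g(A_JF^+)+\|\osc_{Ch}F\|_1.
\]
Moreover,
\[
 \Delta_g(A_JF^+)=\int A_{j_1}^*\Delta_g\cdot F^+\,dy
 +\sum_{j=j_1}^{J-1}\int A_{j+1}^*\Delta_g\cdot(F^+-A'_jF^+)\,dy.
\]
We have $|F^+|\le|F|+\osc_{Ch}F$ and
$|F^+-A'_jF^+|\le\osc_{C2^{-j}}F$. The function $A_j^*\Delta_g$ is
supported within $O(2^{-j})$ of $Y_g^\bullet$. So Cauchy--Schwarz gains a
factor $2^{-ju/2}$, which cancels the factor $2^{ju/2}$ from
\eqref{eq:good}. As $J\ll\log T$, we get the required upper bound for
$\Delta_g(F)$. The same argument applies to $-F$.

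Now let $\bullet=\sharp$ and let $g$ be arbitrary. The orbits of
$G_\infty^1$ in $[G]$ are open. Hence $g=g'x$, where $g'$ satisfies
\eqref{eq:good} and $x\in G_\infty^1$ is close to the identity. We have
$\Delta_g(F)=\Delta_{g'}(F(\cdot\,x))$. Translation by $x$ carries
$\overline\mm_{g'}$ to $\overline\mm_g$, and changes distances, $r$ and
$\varsigma$ by bounded factors. So the argument above, applied to $g'$,
proves the estimate for $g$.

If $n=2$, then $M$ is commutative and
$Y^\flat=\Kc_M\backslash Y^\sharp$. Thus $G_\infty^1$ acts smoothly on
$Y^\flat$. It commutes with the dilations, which act cocompactly by
isometries, so it acts by bi-Lipschitz maps. The same reasoning then
applies to $\bullet=\flat$.
\end{proof}

We let $\mathcal N$ be the set of classes in $\cX_{K,n}$ which have no
representative $g$ satisfying the conclusion for $\bullet=\flat$.

Let $\chi(t)=\max\{0,1-|t|\}$. The functions
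\[
 \chi_{T,R}=\chi(\log_2(r/T))\,\chi(\log_2(\varsigma/R)),
\]
for dyadic $T$ and dyadic $R\ge2$, form a partition of unity with
uniformly bounded Lipschitz norms. Given a real function $f$ with
$|f|\le1$, put $F_{T,R}(y)=\chi_{T,R}(y)f(a(B)^{-1}y)$. The discrepancy
of $f$ at level $B$ is $\sum_{T,R}\Delta_g(F_{T,R})$. The terms with
$T<2$ contribute $O_E(1)$. By Lemma~\ref{lem:cusp},
\begin{equation}\label{eq:trivial}
 |\Delta_g(F_{T,R})|\ll_ET^{\kappa n}R^{-b+\eps}.
\end{equation}
The same bound holds for the measure of the $Ch_1$-neighbourhood of the
support of $\chi_{T,R}$. In the case $\sharp$, functions on $\cZ_E$ are
pulled back to $\cZ_E^\sharp$.

\subsection{Proof of the result for joint regions}

\begin{proof}[Proof of Theorem~\ref{thm:regions}]
We may assume that $\varphi$ is real and $\|\varphi\|_\BL\le1$. Take
$f=\mathbf1_\Omega\varphi$, and put $t=B^{-\delta}$ and $\varrho=T/B$.
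The range of $\delta$ is open, so factors $B^\eps$ in front of $t$ are
harmless.

Only terms with $\varrho\ll R^\gamma$ occur. For these,
$\varrho^{\kappa n}R^{-b}\ll R^{-b_\gamma}$. Hence \eqref{eq:trivial}
shows that the sum converges and is $O(B^{\kappa n})$, and we may assume
that $B$ is large. It also shows that the terms with $R^{-b_\gamma}<t$ or
$\varrho^{\kappa n}<t$ contribute $O(B^{\kappa n+\eps}t)$. There remain
$O(\log^2B)$ terms, and they satisfy
\begin{equation}\label{eq:range}
 R\le t^{-1/b_\gamma},\qquad
 t\le\varrho^{\kappa n}\ll t^{1-b/b_\gamma}.
\end{equation}
Put $\alpha'=\min\{\alpha,b_\gamma/\gamma\}$, with $\alpha'=\alpha$ if
$\gamma=0$, and with $\alpha=1$ in (i). On the support of $\chi_{T,R}$,
a step of length $h'$ changes the smooth factors of $F=F_{T,R}$ by
\[
 \ll\min\{1,h'(1+\varrho)\}\ll(h'R^\gamma)^{\alpha'}
 \le h'^{\alpha'}R^{b_\gamma}.
\]
Let $\mathcal U$ be the $Ch_1$-neighbourhood of that support, rescaled by
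$a(B)^{-1}$. It follows that
\begin{equation}\label{eq:osc}
 \|\osc_{Ch'}F\|_2^2\ll\|\osc_{Ch'}F\|_1\ll B^{\kappa n}
 \bigl(\lambda_E(\mathcal U\cap\partial_{C'h'}\Omega)
 +B^\eps h'^{\alpha'}\bigr).
\end{equation}
Also $\|F\|_2^2$ and $\|\osc_{Ch'}F\|_1$ are always $O(B^{\kappa n})$.

Take $h=t^{1/\alpha'}/C'$. By \eqref{eq:range},
\begin{equation}\label{eq:balance}
 \varrho^{\kappa n\ell}\xi(h)\,t^{-\ell}
 \ll B^{-\kappa n}t^{-D/\alpha'-(\ell b+2\kappa de)/b_\gamma}
 =B^{-\kappa n(1-\delta/\delta_{\alpha,\gamma}(D))}.
\end{equation}
So $\varrho^{\kappa n}\xi(h)^{1/\ell}\le t$ for large $B$. In particular
$\xi(h)\le1$, and Proposition~\ref{prop:count} applies.

In (ii), the norms in \eqref{eq:osc} are
$\ll B^{\kappa n+\eps}h'^{\alpha'}$. Since $D\ge2\ell$, the function
$\xi(h')^{1/\ell}h'^{\alpha'}$ is decreasing. Hence
\[
 |\Delta_g(F)|\ll B^{\kappa n+\eps}
 \Bigl(t+\bigl(\varrho^{\kappa n}\xi(h)^{1/\ell}t\bigr)^{1/2}\Bigr)
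 \ll B^{\kappa n+\eps}t,
\]
which proves (ii).

In (i), we have $\ell\le D/2\le\kappa n/(2\delta_{1,\gamma}(D))$ and
$\delta<\frac23\delta_{1,\gamma}(D)$. So \eqref{eq:balance} gives the
stronger bound $\varrho^{\kappa n}\xi(h)^{1/\ell}\le t^2$. Using
$O(B^{\kappa n})$ for the squared $L^2$ norms, we get
\[
 |\Delta_g(F)|\ll B^{\kappa n}
 \bigl(\lambda_E(\mathcal U\cap\partial_t\Omega)+B^\eps t\bigr).
\]
The sets $\mathcal U$ have bounded overlap, and (i) follows.
\end{proof}

\subsection{Equidistribution at the optimal rate}

\begin{proof}[Proof of Theorems~\ref{thm:lip} and~\ref{thm:framed}]
Take $f=\Psi$, real with $\|\Psi\|_\BL\le1$. It vanishes for $r>M_0$, so
it is also Lipschitz in the logarithmic metric, and only $T\ll B$ occur.

Since $D\ge(n-1)(n+2)/2$, we have $D\ge2\ell$. For $n\ge3$ we also have
$D\ge4\kappa de/b$: the right side is $4\ell\le4(n-2)$ if $d,e\ge2$, and
is $4$ otherwise. Define $h$ by $\xi(h)=1$. Then
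\[
 h=R^{2\kappa de/D}T^{-\kappa n/D}\ll R^{b/2}T^{-\kappa n/D}.
\]
This also holds for $n=2$, where only $R=2$ occurs.

If $h>h_1$, then \eqref{eq:trivial} gives
$|\Delta_g(F_{T,R})|\ll T^{\kappa n-\kappa n/D}R^{-b/2+\eps}$, which can
be summed over $R$. If $h\le h_1$, then $R\le T^C$ and we use
Proposition~\ref{prop:count}. For $h\le h'\le1$ we have
$\xi(h')^{1/(2\ell)}=(h/h')^{D/(2\ell)}\le h/h'$. The oscillation of
$F_{T,R}$ at scale $Ch'\le Ch_1$ is $O(h')$, and it is supported on a set
of measure $O(T^{\kappa n}R^{-b+\eps})$. Therefore
\[
 |\Delta_g(F_{T,R})|\ll T^{\kappa n+\eps}R^{-b/2}h
 \ll T^{\kappa n-\kappa n/D+\eps}.
\]
Summing over the dyadic $R\le T^C$ and $T\ll B$ proves both theorems.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
The space $Y_g^\bullet$ is an orbifold of dimension $D=D^\bullet$. Choose
a coordinate cube $[0,1]^D$ in $\{1/2<r<1\}$ on which the metric and the
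measure are comparable with the Euclidean ones. It contains
$O(B^{\kappa n})$ of the rescaled points. Divide it into cubes of side
$h_0\asymp B^{-\kappa n/D}$, so that at least half of them have no point
in their interior. Call these open cubes empty.

For (i), let $\Psi$ be a small multiple of the distance to the boundary
on each empty cube, and zero elsewhere. The sum of $\Psi$ over the points
is zero, and its integral is $\gg h_0$.

For (ii), let $\Sigma\subset\R/\Z$ be $\{0\}$ if $\alpha=1$, and
$\{j^{-\alpha/(1-\alpha)}:j\ge1\}$ otherwise. Its $h$-neighbourhood has
measure $\asymp h^\alpha$. Let $\Omega$ be the union of the empty cubes
whose first coordinate comes within $h_0$ of a translate of $\Sigma$. By
averaging, the translate can be chosen so that
$\lambda_E(\Omega)\asymp h_0^\alpha$. For $h\ge h_0$, the choice of
$\Sigma$ gives $\lambda_E(\partial_h\Omega)\ll h^\alpha$. For $h<h_0$ we
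have $\lambda_E(\partial_h\Omega)\ll h_0^{\alpha-1}h\le h^\alpha$. As
$\Omega$ contains no point,
$|\mathcal E_B(\Omega,1)|\asymp B^{\kappa n}h_0^\alpha$.

For (iii), let $m=b/\kappa$, so that $m\in\{d,e\}$ and $m\ge2$. Consider
the lines in a random $L\in\cX_{K,m}$ which have height at most $1/R$ and
quotient shape in a fixed compact set of positive measure. By
\eqref{eq:unfold} with $(m,1)$ in place of $(n,d)$, their expected number
is $\asymp R^{-b}$. For large $R$ there is at most one such line, because
every other line maps injectively to the quotient, whose first minimum is
large. If there is one, then $\lambda_m(L^\vee)\ge R$. The measure
$\mu_{K,m}$ is invariant under duality and is a marginal of $\mu_E$.
Hence $\mu_E\{\tau_E\ge R\}\gg R^{-b}$.

Let $\Omega_R=\{(r,x):r\le c_R\min\{\tau_E(x),R\}\}$, with $c_R$ chosen
so that $\lambda_E(\Omega_R)=1$. The preceding bound gives
$c_R\ll R^{\gamma-1}$, where $\gamma=b/(\kappa n)<1$. So
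$\Omega_R\subset\{r\le M_0\tau_E^\gamma\}$ with $M_0$ independent of $R$.
Since $\log\tau_E$ is uniformly locally Lipschitz, integration in $r$
gives $\lambda_E(\partial_h\Omega_R)\ll h$ for small $h$, uniformly in
$R$. By Lemma~\ref{lem:cusp}, $\tau_E(x_E(W))\ll_EH(W)$. Thus no $W$ is
counted once $R$ is so large that $c_RB$ is small, and then
$\mathcal E_B(\Omega_R,1)=-\mathfrak aB^{\kappa n}$.
\end{proof}

\end{document}
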